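\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Nearest totally geodesic maps]{Nearest totally geodesic maps into
manifolds with no focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53C43 (primary), 53C22 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of Dibble's theorems on totally geodesic maps from a
compact manifold with nonnegative Ricci curvature into a manifold with no
focal points. The equivariant totally geodesic maps between the universal
covers form a convex set, and we deform each map to the $L^2$-nearest point of
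that set. This deformation is continuous and respects symmetries, so it
applies to families of maps and descends through finite covers. It replaces
the loop spaces, gluing and averaging of the original proof. Neither the flat
torus theorem nor the flat strip theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Call a map of Riemannian manifolds \textbf{totally geodesic} when it carries
affinely parametrized geodesics to affinely parametrized geodesics, constant
ones included. For a compact domain with nonnegative Ricci curvature and a
compact target with nonpositive sectional curvature, Eells--Sampson \cite{ES}
found such a map in every homotopy class. By Hartman \cite{Har}, the totally
geodesic maps in a class form a path-connected set and are its energy
minimizers. Cao--Cheeger--Rong \cite{CCR} obtained a version with parameters.
Dibble \cite{Dib} extended all of this to targets with no focal points, which
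may have some positive curvature. His results are the following.

\begin{theorem}[Dibble]\label{main}
Suppose that $M$ is compact with $\mathrm{Ric}\ge 0$ and that $N$ is complete
and has no focal points. For every homotopy class $[F]$ of maps $M\to N$:
\begin{enumerate}
\item[\textbf{(a)}] any two totally geodesic members of $[F]$ are homotopic
through totally geodesic maps;
\item[\textbf{(b)}] if $[F]$ has totally geodesic members, they are exactly
the minimizers of energy in $[F]$;
\item[\textbf{(c)}] if $N$ is compact, $[F]$ has a totally geodesic member.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dibble]\label{product}
With $M$ and $N$ as above and $N$ compact, let $W$ be a manifold. Any map
$W\times M\to N$ can be deformed to one whose restriction to every
$\{w\}\times M$ is totally geodesic.
\end{theorem}

We reprove both theorems, along with their extensions to more general domains
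\cite[Theorems 4.1 and 4.2]{Dib}. The idea is to work with the set of all
equivariant totally geodesic maps between the universal covers. Evaluation at
a point identifies it with a closed convex subset of the universal cover of
$N$, and convexity gives (a). Nearest-point projection onto this set reduces
Theorem~\ref{product} to (c), and allows us to prove (c) on a finite cover of
$M$. There (c) becomes a question about tori, which is settled by minimizing a
displacement function on the same kind of convex set. Part (b) is an
application of the triangle inequality and the invariance of Liouville
measure.

Beyond textbook facts, we quote only the convexity of distance from a point
(subsection~\ref{convexity}) and the Cheeger--Gromoll structure theorem
(subsection~\ref{domains}). The latter is the only place where Ricci curvature
enters. In particular, (a) and (b) hold for every compact $M$. The argument
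also shows that $[F]$ deformation retracts onto its totally geodesic members
whenever it has any.

\subsection*{Organization of the paper}
Section~2 compares the argument with earlier ones and records what it borrows;
nothing later depends on it. Section~3 sets up the convex set of totally
geodesic maps. Section~4 states and proves two general theorems that contain
Theorems~\ref{main} and~\ref{product}.

\section{Earlier methods}

In nonpositive curvature, the heat flow produces a harmonic map, and the
Bochner formula shows that it is totally geodesic \cite{ES}. Families are
handled by the fact that the flow does not increase the distance between maps
\cite{Har,CCR}. The last two steps use the sign of the curvature.

For targets with no focal points, the only earlier proof we know is that of
\cite{Dib}. It starts from the flat torus theorem and builds homotopies of
tori inside manifolds of geodesic loops. These homotopies are glued over $W$
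with a partition of unity and centers of mass. The product covering of $M$ is
then refined to a normal covering of the same form, and a second center of
mass is taken over the deck group. Part (b) is imported from \cite{DibE},
where energy is compared with that of a map to a semi-Finsler torus.

Here the explicit homotopies, the gluing and the averaging are all replaced by
Lemma~\ref{nearest}, which is the main point of this paper. The other
ingredients adapt known arguments.
\begin{itemize}
\item Lemma~\ref{strip} is the flat strip theorem of O'Sullivan \cite{OS76}
and Eschenburg \cite{Esch}. We include a proof, using the familiar splitting
along an affine Busemann function (compare Innami \cite{Inn}).
\item In nonpositive curvature, Schoen--Yau \cite{SY} and Sunada \cite{Sun}
studied spaces of harmonic maps by evaluating at a point, as we do in
Lemma~\ref{convexset}. Convexity is also used to describe mapping spaces in
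\cite[Theorem 3.1]{BMW}. Obtaining invariance from the uniqueness of a convex
minimizer goes back to \'E.~Cartan.
\item Lemma~\ref{torus} is the existence half of the flat torus theorem
\cite{GW,LY,OS76}. Its compactness and axis arguments are the usual ones
(compare \cite{CS} and \cite[II.6--7]{BH}), applied to a space of maps.
\item Lemma~\ref{energy} is an $L^2$ version of the intersection argument of
Croke--Fathi \cite{CF}, and uses Croke's formula for energy \cite{Cro}. For
the domains considered in \cite{Dib}, its conclusion is due to Dibble
\cite{DibE}.
\end{itemize}

\section{Preliminaries}

Throughout, $M$ is a compact Riemannian manifold and $N$ is a complete
Riemannian manifold with no focal points. Both are connected and without
boundary, and their metrics are at least $C^2$. Covering spaces carry the
pulled-back metrics, and fundamental groups act by deck transformations on the
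universal covers $\hat M$ and $\hat N$. Maps are continuous, and spaces of
maps have the uniform topology. As in \cite{Dib}, energy is minimized among
$C^1$ maps.

\subsection{Convexity}\label{convexity}

The absence of focal points means that $\langle J,J'\rangle>0$ for $t>0$
whenever $J$ is a nonzero Jacobi field with $J(0)=0$ \cite{OS74}. We need only
two standard consequences, which follow from the Cartan--Hadamard argument and
the Jacobi field formula for the Hessian of distance.
\begin{enumerate}
\item[(F1)] Any two points of $\hat N$ are joined by a unique geodesic
$[0,1]\to\hat N$, called their \textbf{segment}, which depends in a $C^1$ way
on its endpoints. In particular, every geodesic of $\hat N$ is minimizing.
\item[(F2)] For each $y\in\hat N$, the function $d(y,\cdot)$ is convex and
$d(y,\cdot)^2$ is strictly convex.
\end{enumerate}
The \textbf{straight homotopy} between two maps into $\hat N$ moves each point
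along the segment joining its two images. Note also that $\pi_1(N)$ is torsion
free, since a finite subgroup $G$ fixes the unique minimum point of
$\sum_{g\in G}d(gy,\cdot)^2$.

\subsection{Flat strips}

\begin{lemma}[O'Sullivan, Eschenburg]\label{strip}
Let $c_0,c_1:\R\to\hat N$ be geodesics with $d(c_0(t),c_1(t))$ bounded. Then
they have the same speed, this distance is constant, and the straight homotopy
$\R\times[0,1]\to\hat N$ between them is totally geodesic.
\end{lemma}

\begin{proof}
The speeds agree because both geodesics minimize. Speed zero is trivial, so
rescale to speed one. The Busemann functions
\[
b_\pm(x)=\lim_{T\to\infty}\bigl(d(x,c_0(\pm T))-T\bigr)
\]
are convex and $1$-Lipschitz, and $b_++b_-\ge0$ with equality on $c_0$. Hence
$S=\{b_++b_-=0\}$ is convex, and $b=b_-$ is affine along segments in $S$,
where it equals $-b_+$. We will use the following observation.
\begin{quote}
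$(\dagger)$ If a $1$-Lipschitz function $\beta$ increases at unit rate along a
unit-speed geodesic $c:\R\to\hat N$, then $\beta$ is differentiable at $c(t)$
with gradient $c'(t)$.
\end{quote}
Indeed, $\beta-\beta(c(t))$ lies between $1-d(\cdot,c(t+1))$ and
$d(\cdot,c(t-1))-1$, and at $c(t)$ both of these vanish and have gradient
$c'(t)$.

Let $x\in S$. The unit-speed geodesics from $x$ to $c_0(\pm T)$ subconverge to
rays along which $b_\pm$ decreases at unit rate. Both rays stay in $S$, since
$b_\mp$ is $1$-Lipschitz and $b_++b_-\ge0$. Together they form a unit-speed
curve $t\mapsto\phi_t x$ in $S$ with $b(\phi_t x)=b(x)+t$. This curve is
therefore a geodesic, and its velocity is $\nabla b$ by $(\dagger)$.

For $i=0,1$, the functions $b_\pm(c_i(t))\pm t$ are convex and bounded, hence
constant. By $(\dagger)$, $\nabla b_\pm=\mp c_i'(0)$ at $c_i(0)$. So $c_i(0)$
is a critical point, and thus a minimum point, of the convex function
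$b_++b_-$. It follows that $c_i(0)\in S$ and $c_i(t)=\phi_t c_i(0)$.

Given $x,y\in S$, let $\sigma_t$ be the segment from $y$ to $\phi_t x$. The
first variation formula and the affineness of $b\circ\sigma_t$ give
\[
\tfrac12\tfrac{d}{dt}\,d(\phi_t x,y)^2
=\langle\nabla b,\sigma_t'(1)\rangle=(b\circ\sigma_t)'(1)=b(x)+t-b(y).
\]
Integrate, and then apply the result in the other variable:
\[
d(\phi_t x,\phi_{t'}y)^2=d(x,y)^2+2(t-t')\bigl(b(x)-b(y)\bigr)+(t-t')^2 .
\]
Now put $H(t,s)=\phi_t\sigma(s)$, where $\sigma$ is the segment from $c_0(0)$
to $c_1(0)$. By the last formula, $d(H(t,s),H(t',s'))^2$ is a quadratic form
in $(t-t',s-s')$. Along any affine path in $\R\times[0,1]$, the distance
between image points is thus proportional to the difference of parameters, so
the image is a geodesic. In particular $H$ is the straight homotopy, and all
its tracks have the same length.
\end{proof}

\subsection{Spaces of equivariant maps}

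For a homomorphism $\rho:\pi_1(M)\to\pi_1(N)$, let $\cC_\rho$ be the space of
maps $\hat f:\hat M\to\hat N$ with $\hat f\circ\gamma=\rho(\gamma)\circ\hat f$
for all $\gamma$. Let $\cT_\rho\subseteq\cC_\rho$ consist of the totally
geodesic ones. Every lift of a map $M\to N$ lies in some $\cC_\rho$, and
homotopies lift to paths in $\cC_\rho$. Conversely, the straight homotopy
between two elements of $\cC_\rho$ descends to a homotopy of maps $M\to N$.
The pointwise distance between two elements of $\cC_\rho$ descends to a
function on $M$, so it is bounded, and
\[
\delta(\hat f_0,\hat f_1)
=\Bigl(\frac1{\vol M}\int_M d\bigl(\hat f_0(x),\hat f_1(x)\bigr)^2\,dx\Bigr)^{1/2}
\]
is a metric on $\cC_\rho$, no larger than the uniform metric.

\begin{lemma}\label{convexset}
If $u_0,u_1\in\cT_\rho$, then $d(u_0(x),u_1(x))=\delta(u_0,u_1)$ for every
$x$, and the straight homotopy $\hat M\times[0,1]\to\hat N$ from $u_0$ to
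$u_1$ is totally geodesic. Evaluation at any point is an isometry from
$(\cT_\rho,\delta)$ onto a closed convex subset of $\hat N$, and it takes
straight homotopies to segments.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{strip} to $u_0\circ c$ and $u_1\circ c$ for each geodesic
$c:\R\to\hat M$. Any two points of $\hat M$ lie on some $c$, and any geodesic
of $\hat M\times[0,1]$ is the image of an affine path under some
$c\times\mathrm{id}$. This proves the first sentence. The second follows from
it, closedness holding because a uniform limit of totally geodesic maps is
totally geodesic.
\end{proof}

In order to speak of their energy, we recall why totally geodesic maps are
$C^1$. Fix $x\in\hat M$ and a basis $e_1,\dots,e_n$ of short vectors at $x$.
Put $\Theta_0=x$, and let $\Theta_j(t_1,\dots,t_j)$ be the point at time $t_j$
on the short geodesic that is at $\Theta_{j-1}(t_1,\dots,t_{j-1})$ at time $0$
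and at $\exp_x e_j$ at time $1$. Since $\partial_j\Theta_n(0)=e_j$, the map
$\Theta_n$ is a $C^1$ chart near $0$. For $u\in\cT_\rho$, the composition
$u\circ\Theta_n$ is the same construction carried out in $\hat N$ on the
points $u(x)$ and $u(\exp_x e_j)$. It is $C^1$ by (F1).

\subsection{The domains}\label{domains}

Say that $F:M\to N$ is \textbf{virtually toral} if there are a finite covering
$\psi:M'\to M$ and a totally geodesic map $p:M'\to\tor^k$ to a flat torus,
$k\ge0$, such that the homomorphism $(F\circ\psi)_*$ of fundamental groups
factors through $p_*$.

\begin{theorem}[Cheeger--Gromoll \cite{CG71,CG72}]\label{cg}
If $M$ has nonnegative Ricci curvature, then $\hat M$ is a Riemannian product
$M_0\times\R^k$ with $M_0$ compact. The group $\pi_1(M)$ preserves the
splitting, and its action on $\R^k$ has finite kernel and discrete cocompact
image.
\end{theorem}

In this situation every $F$ is virtually toral. By Bieberbach's theorem, the
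image contains a lattice $\Lambda$ of translations with finite index. Let $M'$
be the quotient of $\hat M$ by the preimage of $\Lambda$. Projection to $\R^k$
descends to a totally geodesic map $p:M'\to\R^k/\Lambda$, and $p_*$ is
surjective with finite kernel. Since $\pi_1(N)$ is torsion free,
$(F\circ\psi)_*$ kills that kernel.

The more general setting of \cite[Theorems 4.1 and 4.2]{Dib} is also included.
There $M'$ is diffeomorphic to $M_1\times\tor^k$, and the projection
$p:M'\to\tor^k$ is covered, through local isometries, by the projection of a
Riemannian product $M_0\times\R^k$ onto $\R^k$. Thus $p$ is totally geodesic.
The maps considered are assumed to kill $\pi_1(M_1)=\ker p_*$, so they are
virtually toral.

\section{Proof of the main theorems}

Let $\cH(M)$ be the space of maps $M\to N$ that are homotopic to totally
geodesic maps. No curvature condition is imposed on $M$ in the next two
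statements.

\begin{theorem}\label{structure}
The space $\cH(M)$ strongly deformation retracts onto its subspace of totally
geodesic maps. In each homotopy class contained in $\cH(M)$, the totally
geodesic maps form a path-connected set and are exactly the energy minimizers.
\end{theorem}

\begin{theorem}\label{existence}
If $N$ is compact, then every virtually toral map $M\to N$ belongs to
$\cH(M)$.
\end{theorem}

Theorem~\ref{structure} contains parts (a) and (b) of Theorem~\ref{main}.
Theorem~\ref{existence} and subsection~\ref{domains} give part (c). For
Theorem~\ref{product}, regard a map $W\times M\to N$ as a map from $W$ into
the space of maps $M\to N$. Its image lies in $\cH(M)$ by
Theorem~\ref{existence}, so we may compose it with the deformation retraction.
Here $W$ could be any topological space. The same deductions prove
\cite[Theorems 4.1 and 4.2]{Dib}.

We begin with the deformation.

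\begin{lemma}\label{nearest}
There is a continuous map $\cH(M)\times[0,1]\to\cH(M)$, $(f,s)\mapsto f_s$,
such that:
\begin{enumerate}
\item[(i)] $f_0=f$, and $f_1$ is totally geodesic;
\item[(ii)] $f_s=f$ for all $s$ if $f$ is totally geodesic;
\item[(iii)] $(f\circ\alpha)_s=f_s\circ\alpha$ for every isometry $\alpha$ of
$M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $f\in\cH(M)$ to $\hat f\in\cC_\rho$. Lifting a homotopy shows that
$\cT_\rho\ne\emptyset$. By Lemma~\ref{convexset}, closed bounded subsets of
$\cT_\rho$ are compact, so $\delta(\hat f,\cdot)$ attains a minimum on
$\cT_\rho$. By the same lemma and (F2), $\delta(\hat f,\cdot)^2$ is strictly
convex along segments of $\cT_\rho$. The minimum point is therefore unique;
call it $P\hat f$. Define $f_s$ by projecting to $N$ the straight homotopy
from $\hat f$ to $P\hat f$. Then (i) and (ii) hold.

Let $h\in\pi_1(N)$, and let $\hat\alpha$ be a lift of an isometry $\alpha$ of
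$M$. The operation $u\mapsto h\circ u\circ\hat\alpha$ takes $\cC_\rho$
bijectively to another space of the same kind. It preserves $\delta$, totally
geodesic maps and straight homotopies, so by uniqueness it commutes with $P$
and with our homotopy. The case $\hat\alpha=\mathrm{id}$ shows that $f_s$ does
not depend on the lift, and the general case is (iii).

Maps close to $f$ have lifts in $\cC_\rho$ close to $\hat f$, so it remains to
check that $P$ is continuous on $\cC_\rho$. If $\hat f_n\to\hat f$, then
\[
\delta(\hat f,P\hat f_n)\le\delta(\hat f,\hat f_n)+\delta(\hat f_n,P\hat f)
\longrightarrow\delta(\hat f,P\hat f).
\]
Hence $(P\hat f_n)$ is bounded in $\cT_\rho$, and its only possible limit
point is $P\hat f$. So it converges to $P\hat f$, uniformly by
Lemma~\ref{convexset}.
\end{proof}

Next we treat tori. A linear change of coordinates preserves geodesics, so the
choice of flat metric is immaterial.

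\begin{lemma}\label{torus}
If $N$ is compact, then for every homomorphism $\lambda:\Z^k\to\pi_1(N)$ there
is a $\lambda$-equivariant totally geodesic map $\R^k\to\hat N$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write
$g_i=\lambda(e_i)$ for the images of the standard generators, and $g=g_k$. Let
$\cT\ne\emptyset$ be the space of totally geodesic maps $\R^{k-1}\to\hat N$
that are equivariant for $\lambda|_{\Z^{k-1}}$. Lemma~\ref{convexset} applies
to it, with $M=\tor^{k-1}$. The centralizer $Z$ of $g_1,\dots,g_k$ contains
$g$, acts isometrically on $\cT$ by composition, and preserves the function
$\Delta(u)=\delta(u,gu)$.

We claim that $\Delta$ attains its infimum. Let $(u_n)$ be a minimizing
sequence. The distances $d(u_n(0),g_iu_n(0))$ are bounded. For $i=k$ this
distance is $\Delta(u_n)$. For $i<k$ it is the speed of $t\mapsto u_n(te_i)$,
which is independent of $n$ by Lemma~\ref{strip}. Since $N$ is compact, there
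are $h_n\in\pi_1(N)$ such that the points $h_nu_n(0)$ stay in a compact set.
Each $h_ng_ih_n^{-1}$ moves $h_nu_n(0)$ a bounded distance, so only finitely
many such elements occur. Pass to a subsequence along which they are
independent of $n$, and renumber. Then $h_1^{-1}h_n\in Z$, so
$(h_1^{-1}h_nu_n)$ is a bounded minimizing sequence in $\cT$. The claim
follows.

Let $u$ be a minimum point. Let $u_t$, $0\le t\le1$, be the segment in $\cT$
from $u$ to $gu$, and extend it to $t\in\R$ by $u_{t+1}=gu_t$. This curve has
constant speed $\Delta(u)$, while
\[
\delta(u_t,u_{t+1})=\Delta(u_t)\ge\Delta(u).
\]
So its restriction to each $[t,t+1]$ is minimizing, and is the straight
homotopy from $u_t$ to $u_{t+1}$. By Lemma~\ref{convexset}, the equivariant
map $(x,t)\mapsto u_t(x)$ is totally geodesic on every slab
$\R^{k-1}\times[t,t+1]$, and therefore on $\R^k$.
\end{proof}

The last lemma concerns energy, $E(f)=\frac12\int_M|df|^2$.

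\begin{lemma}\label{energy}
Let $u,f:M\to N$ be homotopic, with $u$ totally geodesic and $f$ of class
$C^1$. Then $E(u)\le E(f)$, and equality forces $f$ to be totally geodesic.
\end{lemma}

\begin{proof}
Give the unit tangent bundle $SM$ its Liouville probability measure, which is
invariant under the geodesic flow $\Phi^t$. Let $\|\cdot\|$ be the $L^2$ norm,
and write $\|df\|$ for the norm of $v\mapsto|df(v)|$. Averaging over unit
spheres shows that $E(f)=\kappa\|df\|^2$, where $\kappa>0$ depends only on
$M$.

Choose lifts $\hat u,\hat f$ in the same $\cC_\rho$, and let $D$ bound the
distance between them. For $v\in SM$, let $c_v$ be a lift to $\hat M$ of the
geodesic with initial vector $v$, and put
$\ell(v)=d\bigl(\hat f(c_v(0)),\hat f(c_v(1))\bigr)$. This does not depend on
the lift. Since $\hat u\circ c_v$ is a minimizing geodesic of speed $|du(v)|$,
\[
n\,|du(v)|\le 2D+\sum_{j=0}^{n-1}\ell(\Phi^jv).
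\]
Taking norms gives $n\|du\|\le2D+n\|\ell\|$ for all $n$, so
$\|du\|\le\|\ell\|$. On the other hand,
\begin{equation}\label{cs}
\ell(v)^2\le\int_0^1|df(\Phi^tv)|^2\,dt,
\end{equation}
with equality only if $\hat f\circ c_v|_{[0,1]}$ is a geodesic. Integration
over $SM$ gives $\|\ell\|\le\|df\|$, and thus $E(u)\le E(f)$. If the energies
agree, then by continuity \eqref{cs} is an equality for every $v$, so $f$ is
totally geodesic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
The deformation retraction is given by Lemma~\ref{nearest}. Two homotopic
totally geodesic maps have lifts in a common $\cT_\rho$, and by
Lemma~\ref{convexset} the straight homotopy between those lifts stays in
$\cT_\rho$. The assertion about energy is Lemma~\ref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Let $F$ be virtually toral, with $\psi:M'\to M$ and $p:M'\to\tor^k$ as in the
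definition. Passing to a further finite cover, we may assume that $\psi$ is
normal. Put $f=F\circ\psi$ and write $f_*=\lambda\circ p_*$.
Lemma~\ref{torus} gives a totally geodesic map $U:\tor^k\to N$ inducing
$\lambda$. The maps $U\circ p$ and $f$ have lifts that are equivariant for the
same homomorphism, so they are homotopic. As $U\circ p$ is totally geodesic,
$f\in\cH(M')$.

Now apply Lemma~\ref{nearest} on $M'$. Every deck transformation $\alpha$ of
$\psi$ is an isometry with $f\circ\alpha=f$, so (iii) gives
$f_s\circ\alpha=f_s$. The homotopy $f_s$ therefore descends to $M$, where it
joins $F$ to a totally geodesic map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMW} J.~Block, F.~Manin and S.~Weinberger, \emph{Persistent homology
of function spaces}, arXiv:2505.16907.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of
non-positive curvature}, Springer, 1999.

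\bibitem{CCR} J.~Cao, J.~Cheeger and X.~Rong, \emph{Local splitting structures
on nonpositively curved manifolds and semirigidity in dimension 3}, Comm.
Anal. Geom. \textbf{12} (2004), 389--415.

\bibitem{CG71} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for
manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6}
(1971), 119--128.

\bibitem{CG72} J.~Cheeger and D.~Gromoll, \emph{On the structure of complete
manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972),
413--443.

\bibitem{Cro} C.~B.~Croke, \emph{Lower bounds on the energy of maps}, Duke
Math. J. \textbf{55} (1987), 901--908.

\bibitem{CF} C.~B.~Croke and A.~Fathi, \emph{An inequality between energy and
intersection}, Bull. London Math. Soc. \textbf{22} (1990), 489--494.

\bibitem{CS} C.~B.~Croke and V.~Schroeder, \emph{The fundamental group of
compact manifolds without conjugate points}, Comment. Math. Helv. \textbf{61}
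(1986), 161--175.

\bibitem{DibE} J.~Dibble, \emph{Energy-minimizing maps from manifolds with
nonnegative Ricci curvature}, arXiv:1805.07701.

\bibitem{Dib} J.~Dibble, \emph{Totally geodesic maps into manifolds with no
focal points}, arXiv:1807.08236.

\bibitem{ES} J.~Eells and J.~H.~Sampson, \emph{Harmonic mappings of Riemannian
manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{Esch} J.-H.~Eschenburg, \emph{Horospheres and the stable part of the
geodesic flow}, Math. Z. \textbf{153} (1977), 237--251.

\bibitem{GW} D.~Gromoll and J.~A.~Wolf, \emph{Some relations between the
metric structure and the algebraic structure of the fundamental group in
manifolds of nonpositive curvature}, Bull. Amer. Math. Soc. \textbf{77}
(1971), 545--552.

\bibitem{Har} P.~Hartman, \emph{On homotopic harmonic maps}, Canad. J. Math.
\textbf{19} (1967), 673--687.

\bibitem{Inn} N.~Innami, \emph{Splitting theorems of Riemannian manifolds},
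Compositio Math. \textbf{47} (1982), 237--247.

\bibitem{LY} H.~B.~Lawson and S.-T.~Yau, \emph{Compact manifolds of
nonpositive curvature}, J. Differential Geom. \textbf{7} (1972), 211--228.

\bibitem{OS74} J.~J.~O'Sullivan, \emph{Manifolds without conjugate points},
Math. Ann. \textbf{210} (1974), 295--311.

\bibitem{OS76} J.~J.~O'Sullivan, \emph{Riemannian manifolds without focal
points}, J. Differential Geom. \textbf{11} (1976), 321--333.

\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{Compact group actions and the
topology of manifolds with non-positive curvature}, Topology \textbf{18}
(1979), 361--380.

\bibitem{Sun} T.~Sunada, \emph{Rigidity of certain harmonic mappings}, Invent.
Math. \textbf{51} (1979), 297--307.

\end{thebibliography}

\end{document}
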